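# The Global Synchronization Threshold of the Kuramoto Model with Time-Varying Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the infinite Kuramoto model with externally modulated frequencies and couplings can remain synchronized. We consider a class of distributions containing the Gaussian, the Lorentzian and all Gaussian scale mixtures. Under a sign condition on the frequency modulation, the mean field is bounded at all times by the solution of a linear Volterra equation. For periodic forcing a single number $R$ then decides the global behavior: coherence decays for every initial density if $R\le1$, and persists for generic ones if $R>1$. The sign condition cannot be dropped, because echoes can sustain synchrony at arbitrarily small $R$. We also find the exact threshold for Lorentzian-distributed modulation of the couplings, and evaluate $R$ in the adiabatic and non-adiabatic limits.

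## I. Introduction

Neurons, cardiac cells and other living oscillators interact under conditions that keep changing. To describe them, Petkoski and Stefanovska [1] allowed the frequencies or couplings of the Kuramoto model (KM) [2] to be time-dependent (TD). Using the Ott–Antonsen (OA) ansatz [3], they obtained closed equations for the mean field and simplified them for slow and fast forcing. Their closure needs Lorentzian frequencies. With Lorentzian forcing strengths, it also needs forcing of one sign when the frequencies are modulated, and it fails when the couplings are modulated.

Several lines of work bear on these restrictions. Attraction to the OA manifold has been extended to TD parameters [4], although changes of sign remained an obstacle and the dynamics on the manifold was not determined. General distributions can be approximated by Lorentzian mixtures [5]. For finite networks with TD parameters there are sufficient conditions for phase cohesion [6]. With constant parameters, incoherence is governed to linear order by a Volterra equation [7], and its local nonlinear stability is known [8]. The closest global result is Dietert's energy estimate [9]. For constant coupling $K<2/\int_0^\infty|\hat g|$, where $\hat g$ is the characteristic function of the frequencies, it makes the order parameter square integrable in time. This range is sharp for Gaussian and Lorentzian frequencies. Echoes after external stimuli [10] and constant couplings of both signs [11] have also been studied.

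To our knowledge, no sharp global threshold is known for the TD model outside its exactly reducible cases. We obtain one from a pointwise comparison between the nonlinear and linear dynamics (Theorems 1 and 2). We then treat the two Lorentzian problems that the method of Ref. [1] could not reach (Theorems 3 and 4).

## II. Model

We consider

$$\dot\theta_i=\nu_i(t)+k_i(t)\,r\sin(\psi-\theta_i),\qquad \nu_i=\omega_i+I_ix(t),\qquad k_i=K+J_iy(t),\tag{1}$$

with bounded continuous forcings $x$ and $y$. Models A and B of Ref. [1] correspond to $J=0$ and $I=0$. The variant with frequencies $\omega[1+\epsilon x(t)]$, where the bracket stays positive, becomes model B after a change of time.

The parameters $\omega,I,J$ are independent. The distributions $g$ of $\omega$ and $h$ of $I$ are symmetric, and we put their centers at zero by passing to a rotating frame. We assume that $g$ has a density. Except in Sec. III D, $J$ is bounded and $0\le k\le k_+$.

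In the limit $N\to\infty$ the state is a probability density function (PDF) $\rho(\theta,\omega,I,J,t)$, normalized in $\theta$. The PDFs form a complete metric space under the $L^1$ distance weighted by the distribution of the parameters. With $E$ denoting the population average, $w=e^{i\theta}$ obeys

$$\dot w=i\nu w+q-q^*w^2,\qquad q=\tfrac12kz,\qquad z=re^{i\psi}=E[w].\tag{2}$$

The velocity field is smooth in $\theta$ and Lipschitz in $z$, uniformly in the parameters. Solutions therefore exist uniquely in both time directions and depend continuously on the PDF.

For $s\le t$ we write

$$\tau=t-s,\qquad Y=\int_s^tx,\qquad \Theta=\int_s^t\nu=\omega\tau+IY,$$

$$\chi(t,s)=E[e^{i\Theta}]=\hat g(\tau)\hat h(Y),\qquad G(t,s)=\tfrac12\kappa(s)\chi(t,s),\tag{3}$$

where $\kappa=E[k]$ and hats denote characteristic functions. Averages over a period are written $\langle\cdot\rangle$.

Let $\mathcal P$ be the class of symmetric distributions for which

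$$u\mapsto\hat g(\tau+|u|)\quad\text{is positive definite for every }\tau\ge0.\tag{4}$$

In particular $\hat g\ge0$. A Gaussian belongs to $\mathcal P$, since

$$\hat g(\tau+|u|)=\hat g(\tau)\,e^{-\sigma^2\tau|u|}\,e^{-\sigma^2u^2/2}.$$

The class is closed under mixtures and convolutions. It therefore contains the point mass at zero and the Lorentzian, Voigt, Student, Laplace, logistic and symmetric stable laws. By Pólya's criterion it also contains every law whose $\hat g$ is convex on $[0,\infty)$ and tends to zero.

We say that the *sign condition* holds in either of two cases:

- **(a)** $g,h\in\mathcal P$ and $x$ does not change sign. This includes model B.
- **(b)** $g,h$ are Gaussian with variances $\sigma^2,\sigma_I^2$, and $\sigma^2+\sigma_I^2x(u)x(v)\ge0$ for all $u,v$.

Case (b) admits forcing of both signs. Neither case restricts the time course of the couplings.

## III. Mean-field dynamics

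For a given field $z$, the flow of Eq. (2) from time $s$ to time $t$ is a Möbius map $\Phi_{t,s}$ [12]. Its matrix is the propagator of $\begin{pmatrix}i\nu&q\\q^*&0\end{pmatrix}$, which has determinant $e^{i\Theta}$. The bottom row $(c,d)$ satisfies

$$-\partial_sc=i\nu c+q^*d,\qquad-\partial_sd=qc,\qquad (c,d)=(0,1)\ \text{at }s=t.\tag{5}$$

We now allow complex $\omega$ and $I$, keeping $z$ fixed. Both $c$ and $d$ are entire in these variables. Suppose that $\operatorname{Im}\nu\ge0$ on $[s,t]$. Then $\Phi_{t,s}$ maps the closed unit disc into itself, and

$$-\partial_s(|d|^2-|c|^2)=2|c|^2\operatorname{Im}\nu\ge0.$$

Thus $|d|^2-|c|^2\ge1$, an inequality familiar from nonlinear Fourier analysis [13]. For $|w|\le1$ it gives $|cw+d|\ge1/(2|d|)$, and hence

$$\Phi_{t,s}'(0)=e^{i\Theta}F_1,\qquad F_1=d^{-2},\qquad |F_1|\le1,\tag{6}$$

$$\Phi_{t,s}(w)-\Phi_{t,s}(0)=e^{i\Theta}F_2,\qquad F_2=\frac{w}{d(cw+d)},\qquad|F_2|\le2.\tag{7}$$

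Integrating $\partial_s\Phi_{t,s}(0)=-\Phi'_{t,s}(0)q(s)$ and averaging, we obtain the exact equation

$$z(t)=E\big[\Phi_{t,0}(w(0))-\Phi_{t,0}(0)\big]+\frac12\int_0^tE\big[k(s)\Phi_{t,s}'(0)\big]z(s)\,ds.\tag{8}$$

No ansatz has been made. Setting $d=1$ gives the kernel $G$ of the equation linearized about incoherence.

The first term of Eq. (8) always decays. To see this, let $\mathcal A$ be the set of functions that are continuous and bounded by 1 on the closed upper half-plane and analytic inside it. Each $F\in\mathcal A$ is a pointwise limit of the functions $F(\omega+i\varepsilon)/(1-i\varepsilon\omega)^2\in\mathcal A$. These lie in the Hardy space $H^2$ and have square-integrable derivatives on the real line. By the Paley–Wiener theorem they have the form

$$\int_0^\infty e^{i\omega u}\phi(u)\,du,\qquad\phi\in L^1.\tag{9}$$

For $f\in L^1(\mathbb R)$ define

$$\Lambda_\tau(f)=\sup_{F\in\mathcal A}\Big|\int f(\omega)e^{i\omega\tau}F(\omega)\,d\omega\Big|\le\|f\|_1.$$

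If $\hat f$ has compact support, Eq. (9) shows that $\Lambda_\tau(f)=0$ for large $\tau$. Such $f$ are dense in $L^1$, so $\Lambda_\tau(f)\to0$ for every $f$. By Eq. (7), the first term of Eq. (8) is bounded in modulus by

$$b(t)=2E_{I,J}\int_0^{2\pi}\Lambda_t\big(g\,\rho(\theta,\cdot,I,J,0)\big)\,d\theta,\tag{10}$$

and $b(t)\to0$ by dominated convergence.

### A. Comparison with the linear dynamics

**Theorem 1.** *Under the sign condition, every solution satisfies*

$$r(t)\le b(t)+\int_0^tG(t,s)\,r(s)\,ds.\tag{11}$$

*Hence $r$ never exceeds the solution of the corresponding linear equation. If the initial phases are independent of the parameters, $b(t)$ can be replaced by $2\chi(t,0)$.*

The forcing may have any amplitude and need not be periodic.

*Proof.* Let $g\in\mathcal P$. By Eq. (4) and Bochner's theorem, there is a positive measure $g_\tau$ of mass $\hat g(\tau)$ whose characteristic function equals $\hat g(\tau+u)$ for $u\ge0$. Therefore

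$$\int e^{i\omega\tau}F\,dg=\int F\,dg_\tau.\tag{12}$$

This holds first for functions of the form (9), and then for all $F\in\mathcal A$ by dominated convergence. It replaces an oscillatory average by a positive one.

We claim that, for each fixed $J$ and $w$,

$$\big|E_{\omega,I}[e^{i\Theta}F]\big|\le\chi(t,s)\qquad\text{for }F=F_1\text{ and }F=F_2/2.\tag{13}$$

In case (a) we may take $x\ge0$, by the symmetry of $h$. Then $Y\ge0$, and $F$ belongs to $\mathcal A$ in each of the variables $\omega$ and $I$. Applying Eq. (12) in both turns the average into $\iint F\,dg_\tau\,dh_Y$. Its modulus is at most $\hat g(\tau)\hat h(Y)$.

In case (b), let $V$ be the variance of $\Theta$ and put $\xi=\Theta/V$. Gaussian regression gives $\nu(u)=C(u)\xi+\nu^\perp(u)$, where $\nu^\perp$ is independent of $\xi$ and

$$C(u)=\int_s^t[\sigma^2+\sigma_I^2x(u)x(v)]\,dv\ge0.$$

For fixed $\nu^\perp$, the function $F$ therefore belongs to $\mathcal A$ in the variable $\xi$. Since $e^{i\Theta}=e^{iV\xi}$ and $\xi$ is Gaussian with variance $1/V$, Eq. (12) gives the bound $e^{-V/2}=\chi$.

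Inserting Eq. (13) into Eq. (8), with $k\ge0$, proves Eq. (11) and the last assertion. The comparison with the linear solution follows by iteration, because $G\ge0$. ∎

### B. Threshold for periodic forcing

Let $x$ and $y$ have period $T$. Assume that $g,h\in\mathcal P$, that $\hat g$ is integrable, and that $k\ge k_->0$. On continuous $T$-periodic functions define

$$(Lf)(t)=\int_{-\infty}^tG(t,s)f(s)\,ds.$$

This operator is compact and positive. Since $G>0$ near the diagonal, some power of $L$ is strongly positive. By the Krein–Rutman theorem [14], its spectral radius $R$ is an eigenvalue with a strictly positive eigenfunction $p$. For every strictly positive periodic $f$,

$$\min_t\frac{Lf}{f}\le R\le\max_t\frac{Lf}{f}.\tag{14}$$

The same construction defines the reproduction number of a seasonal epidemic [15]. Multiplying all couplings by a constant multiplies $R$ by that constant.

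**Theorem 2.**

*(i) If $R\le1$ and the sign condition holds, then $r(t)\to0$ for every initial PDF.*

*(ii) If $R>1$, with or without the sign condition, there is $r_*>0$ such that $\limsup r(t)\ge r_*$ for all initial PDFs outside a meagre set (a countable union of nowhere dense sets).*

*Proof of (i).* Put $m=\limsup r/p$. Any bounded interval of $s$ makes a vanishing contribution to Eq. (11) as $t\to\infty$, so $m\le Rm$. This settles the case $R<1$.

Suppose that $R=1$ and $m>0$, and choose $t_n\to\infty$ with $r(t_n)/p(t_n)\to m$. The field $z$ is uniformly continuous, because

$$|z(t)-z(s)|\le E\min\{2,(|\omega|+|I|\|x\|_\infty+k_+)\tau\}.\tag{15}$$

For real parameters, iterating Eq. (5) gives

$$d=1+\int_s^t\!du\int_u^t\!dv\;q(u)q^*(v)\,e^{i\int_u^v\nu}+O(\tau^4).$$

Consequently, as $\tau\to0$ and uniformly in $t$,

$$E[k(s)\Phi'_{t,s}(0)]=\kappa(s)\chi(t,s)-\tfrac14\tau^2\big(E[k(t)^3]\,r(t)^2+o(1)\big).$$

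There are thus $\tau_0,c_0>0$ with the following property. For large $n$ and $t_n-s\in[\tau_0/2,\tau_0]$, the modulus of the left side at $t=t_n$ is at most $\kappa\chi-c_0$, and $r(s)\ge c_0$. Using Eq. (13) for all other $s$, we get from Eq. (8)

$$r(t_n)\le mp(t_n)-\tau_0c_0^2/4+o(1),$$

which contradicts the choice of $t_n$.

*Proof of (ii).* We show that any solution that stays weakly coherent can be destabilized by an arbitrarily small perturbation.

*Step 1: the linear problem.* Let $L_\zeta$ be $L$ with its kernel multiplied by $e^{-\zeta\tau}$. For real $\zeta\ge0$ its spectral radius varies continuously from $R$ to 0, so it equals 1 at some $\lambda>0$. The positive eigenfunction of the adjoint yields a function $v$, equal to $e^{-\lambda s}$ times a positive periodic function, such that

$$v(s)=\int_s^\infty v(t)G(t,s)\,dt.\tag{16}$$

On periodic $L^2$ functions, $L_\zeta$ is compact and analytic for $\operatorname{Re}\zeta>0$, and has small norm for large $\operatorname{Re}\zeta$. By the analytic Fredholm theorem [14], $1-L_\zeta$ is invertible except at countably many points. Fix $\beta\in(0,\lambda)$ that is not the real part of any of them.

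Let $t_0$ be a multiple of $T$ and put $\|f\|^2=\int|f|^2e^{-2\beta(t-t_0)}dt$. Let $\mathcal L$ be the operator with kernel $G$ on the whole line. In this norm the Bloch decomposition splits $\mathcal L$ into the operators $L_{\beta+i\xi}$ with $0\le\xi\le2\pi/T$. Hence

$$\|f\|\le C_0\|f-\mathcal Lf\|\quad\text{whenever }\|f\|<\infty,\tag{17}$$

with $C_0$ independent of $t_0$.

*Step 2: weakly coherent solutions are well mixed.* Let $\mathcal N_n$ be the closed set of initial PDFs for which $r(t)\le r_*$ for all $t\ge n$. Given $\eta>0$, choose $M$ with $4\Lambda_M(g)\le\eta/3$, and require $k_+r_*M/2\le\eta/3$. We claim that every solution starting in $\mathcal N_n$ has a $t_0\ge n+M$ such that

$$\big|E[\phi(J)e^{i\Theta(t,s)}w(s)^j]\big|\le\eta\qquad(t\ge s\ge t_0,\quad j=1,2,\quad|\phi|\le1).\tag{18}$$

To prove this, put $\alpha=\Phi_{s,0}(0)$ and $\alpha_M=\Phi_{s,s-M}(0)$. By Eq. (7), as functions of $\omega$,

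$$w(s)^j-\alpha^j\in4e^{i\omega s}\mathcal A,\qquad \alpha^j-\alpha_M^j\in4e^{i\omega M}\mathcal A.$$

Also $|\alpha_M|\le k_+r_*M/2$, by the identity used to derive Eq. (8). The left side of Eq. (18) is therefore at most $2b(s)+2\eta/3$, and $b(s)\to0$.

*Step 3: perturbation.* At time $t_0$, replace $\rho$ by

$$(1-\varepsilon)\rho+\varepsilon(1+\cos\theta)/2\pi,$$

and solve in both time directions. We mark the new solution with a tilde. Its initial PDF tends to the original one as $\varepsilon\to0$. Suppose that it also lies in $\mathcal N_n$.

Put $\delta=\tilde z-z$ for $t\ge t_0$ and $\delta=0$ before. Differentiating $\tilde\Phi_{t,s}(w(s))$ with respect to $s$ gives

$$\delta(t)=\varepsilon(E_1-E)\tilde\Phi_{t,t_0}(w)+\frac12\int_{t_0}^tE\Big[k(s)\tilde\Phi'_{t,s}(w(s))\big(\delta(s)-\delta^*(s)w(s)^2\big)\Big]ds.$$

In the first term, $E_1$ averages over the added PDF and $E$ over $\rho$ at time $t_0$. For $|w|=1$, Eq. (2) gives

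$$|\tilde\Phi_{t,s}(w)-e^{i\Theta}w|\le k_+r_*\tau,\qquad|\tilde\Phi'_{t,s}(w)-e^{i\Theta}|\le e^{k_+r_*\tau}-1.$$

Together with Eq. (18), these bounds show that

$$\delta-\mathcal L\delta=\varepsilon S+\mathcal E,\qquad S(t)=\tfrac12\chi(t,t_0).$$

Here $S$ and $\mathcal E$ vanish before $t_0$, and

$$|\mathcal E(t)|\le\varepsilon[\eta+2k_+r_*(t-t_0)]+k_+\int_{t_0}^t(\eta+e^{k_+r_*\tau}-1)|\delta(s)|\,ds.$$

Young's inequality gives $\|\mathcal E\|\le\eta'(\varepsilon+\|\delta\|)$, where $\eta'\to0$ as $\eta,r_*\to0$. Since $\delta$ is bounded, Eq. (17) applies. For small $\eta'$ it yields $\|\delta\|\le C\varepsilon$.

Now integrate against $v(t-t_0)$. By Eq. (16), the contribution of $\delta-\mathcal L\delta$ is zero. Since $\lambda>\beta$, the Cauchy–Schwarz inequality leaves

$$\frac\varepsilon2\int_0^\infty v(t)\chi(t,0)\,dt\le C'\eta'\varepsilon.$$

The integral is positive, and $C'$ depends only on the linear problem. For sufficiently small $\eta$ and $r_*$ this is impossible.

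Thus each $\mathcal N_n$ has empty interior. Every initial PDF with $\limsup r<r_*$ belongs to one of these sets. ∎

### C. Time-dependent natural frequencies

Consider model A with Lorentzian $g$ and $h$ of half-widths $\gamma$ and $\gamma_I$. Then $\chi=e^{-\gamma\tau-\gamma_I|Y|}$.

A kernel of the form $\frac K2\exp(-\int_s^t\Gamma)$, with $\Gamma$ periodic and $\langle\Gamma\rangle>0$, has spectral radius $K/(2\langle\Gamma\rangle)$. This is because its positive eigenfunction solves $\dot p=(K/2R-\Gamma)p$. Since $\pm Y\le|Y|\le\int_s^t|x|$, we obtain

$$\frac{K}{2(\gamma+\gamma_I\langle|x|\rangle)}\le R\le\frac{K}{2(\gamma+\gamma_I|\langle x\rangle|)}.\tag{19}$$

For forcing of one sign the two bounds coincide. They then agree with the equation

$$\dot r=-r\big[\gamma+\gamma_I|x|+\tfrac K2(r^2-1)\big]\tag{20}$$

of Ref. [1]. When $x$ changes sign, neither Eq. (20) nor the linear threshold need describe the global dynamics.

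**Theorem 3.** *Take $K=2$ and $\gamma_I=1$. For every $\eta>0$ there are $\gamma>0$, a smooth $T$-periodic forcing $x$ and a smooth initial PDF such that $R<\eta$, yet $r(jT)>1-\eta$ for all $j=0,1,2,\dots$*

*Proof.* Start from the Poisson kernel with mean $\alpha_0=1-\gamma$. Reflection symmetry keeps $z$ real. Averaging a function in $\mathcal A$ over the Lorentzian evaluates it at $\omega=i\gamma$. Hence $z=E[\alpha_I]$, where

$$\dot\alpha_I=(iIx-\gamma)\alpha_I+z(1-\alpha_I^2),\qquad\alpha_I(0)=\alpha_0,\qquad|\alpha_I|\le1.\tag{21}$$

*Recovery during a rest.* Let $\gamma$ be small, and let $x=0$ for a time $t_1=185\ln(1/\gamma)$. We claim that if $z\ge\gamma$ and $|E\alpha^2|\le1/4$ at the start of this interval, then at its end

$$\sup_I|\alpha_I-1|\le13\sqrt\gamma.\tag{22}$$

During the rest, $\dot z=z(1-\gamma-E\alpha^2)\ge-\gamma z$. So $z$ stays positive and never falls below half of an earlier value. Let $B=\int z$, measured from the start of the rest. Equation (21) gives $|E\alpha^2|\le1/4+4B$.

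While $B\le1/8$ we have $\dot z\ge z/5$, and hence $\dot B=z\ge\gamma+B/5$. Thus $B$ reaches $1/8$ within time $5\ln(1/\gamma)$. At that moment $z\ge1/40$, and afterwards $z\ge1/80$.

From then on, $u=\operatorname{Re}\alpha_I$ obeys $\dot u\ge-\gamma u+(1-u^2)/80$.

- While $u\le0$, this gives $\frac d{dt}(1+u)\ge\gamma+(1+u)/100$. So $u$ becomes nonnegative within time $100\ln(1/\gamma)$, and remains so.
- For $u\ge0$, it gives $\frac d{dt}(1-u)\le\gamma-(1-u)/80$. After a further time $80\ln(1/\gamma)$ we have $1-u\le81\gamma$.

Since $|\alpha_I-1|^2\le2(1-u)$, Eq. (22) follows.

*The forcing cycle.* Fix $a\in(e^{-1},1)$, let $n$ be large and odd, and put $\gamma=a^{4n}$. Starting from any symmetric state satisfying Eq. (22), apply four stages. All error terms are uniform in $I$, with constants depending only on $a$.

1. Apply a smooth pulse of $x$ with duration $\gamma$ and area 1. Since $|\dot\alpha_I-iIx\alpha_I|\le3$, the result is $\alpha_I=e^{iI}+O(\sqrt\gamma)$.

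2. Rest for a time $t_2$. For $\gamma=0$ and data $e^{iI}$, the solution of Eq. (21) is
$$\alpha_I=\frac{e^{iI}+A}{1+Ae^{iI}},\qquad \dot A=z(1-A^2),\qquad z=\frac{e^{-1}+A}{1+Ae^{-1}},\qquad A(0)=0.$$
Here $A$ increases to 1, and we choose $t_2$ so that $A(t_2)=a$. By Gronwall's inequality, the true solution differs from this one by $O(\sqrt\gamma)$.

3. Apply a smooth pulse with duration $\gamma$ and area $-n$. Then
$$\alpha_I=e^{-inI}\frac{e^{iI}+a}{1+ae^{iI}}+O(\sqrt\gamma).$$
Expanding in powers of $e^{iI}$ and averaging gives
$$z=ae^{-n}+(1-a^2)\sum_{m\ge1}(-a)^{m-1}e^{-|m-n|}+O(a^{2n}).$$
As $n\to\infty$ through odd values,
$$\frac{z}{a^{n-1}}\to\frac{(1-a^2)(1-e^{-2})}{(1+a/e)\,(1+1/(ae))}>0.$$
Also $E\alpha^2\to0$ by the Riemann–Lebesgue lemma. For large $n$, therefore, $z\ge\gamma$ and $|E\alpha^2|\le1/4$.

4. Rest for the time $t_1$. This restores Eq. (22).

The initial state satisfies Eq. (22), so repeating the cycle gives $r(jT)\ge1-13\sqrt\gamma$ for every $j$. The period is $T=740\,n\ln(1/a)+t_2+2\gamma$, and $|\langle x\rangle|=(n-1)/T$. By Eq. (19),

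$$R\le\frac{T}{n-1}\longrightarrow740\ln(1/a)\qquad(n\to\infty).$$

Taking $a$ close to 1, and then $n$ large, completes the proof. ∎

The signal in stage 3 is an echo of the type studied in Ref. [10], here generated by the mean field itself. It has size $a^n$, whereas the linear memory has size $e^{-n}$. Each cycle amplifies its own echo back to almost complete synchrony.

### D. Time-dependent coupling strengths

We now take model B with Lorentzian $g$ and allow $J$ to have any distribution symmetric about zero. This includes the centered Lorentzian, for which the residue method of Ref. [1] fails. The couplings may then be unbounded and of both signs, so Theorem 1 does not apply.

By a solution we mean a continuous field satisfying $z(t)=E[\Phi_{t,0}(w(0))]$. The bound (15), with $k_+$ replaced by $K+|J|\|y\|_\infty$, defines a compact convex set of fields. Solutions therefore exist by the Schauder–Tychonoff theorem, and reflection-symmetric data admit solutions with real $z$. We do not need uniqueness.

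**Theorem 4.** *Let $y$ be any bounded continuous forcing.*

*(i) If $0\le K\le2\gamma$, then $r(t)\to0$ for every solution and every initial PDF.*

*(ii) If $K>2\gamma$, there is $r_*>0$ such that $\limsup r\ge r_*$ for every real solution starting from a Poisson kernel with mean $\alpha_0\in(0,1)$, however small.*

*Proof of (i).* The estimate (10) needs no moments of $J$. Hence $z=E[\alpha]+o(1)$, where

$$\dot\alpha=-\gamma\alpha+\tfrac12(K+Jy)(z-z^*\alpha^2),\qquad\alpha(0)=0.\tag{23}$$

Keep $z$ fixed and regard $\alpha=\alpha(K,J,t)$ as a function of $K$. Since $\alpha(0,J,t)$ is odd in $J$, its average vanishes.

We measure the dependence on $K$ in the hyperbolic metric $|d\alpha|/(1-|\alpha|^2)$, whose relevance to the KM is known [16]. With $\alpha'=\partial_K\alpha$, Eq. (23) gives

$$\frac{d|\alpha'|}{dt}\le-[\gamma+k\operatorname{Re}(z^*\alpha)]\,|\alpha'|+\frac r2(1+|\alpha|^2),$$

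$$\frac d{dt}\ln(1-|\alpha|^2)=\frac{2\gamma|\alpha|^2}{1-|\alpha|^2}-k\operatorname{Re}(z^*\alpha).$$

In the equation for $D=|\alpha'|/(1-|\alpha|^2)$, the terms containing $k$ cancel:

$$\dot D\le\frac{1+|\alpha|^2}{1-|\alpha|^2}\Big(\frac r2-\gamma D\Big).$$

Let $r_\infty=\limsup r$. The prefactor is at least 1, so $D\le r_\infty/2\gamma+o(1)$, uniformly in $K$ and $J$. The hyperbolic distance between $\alpha(K,J,t)$ and $\alpha(0,J,t)$ is therefore at most $\ell=Kr_\infty/2\gamma+o(1)$.

Both points lie in a hyperbolic disc of radius $\ell/2$, whose Euclidean diameter is at most $2\tanh(\ell/2)$. Averaging over $J$ gives

$$r_\infty\le2\tanh(Kr_\infty/4\gamma).$$

For $K\le2\gamma$ this forces $r_\infty=0$.

*Proof of (ii).* Now $z=E[\alpha_J]$ exactly, where $\alpha_J$ is real and solves Eq. (23) with initial value $\alpha_0$. The sum $S=\alpha_J+\alpha_{-J}$ obeys

$$\dot S=-\gamma S+\frac z2\big[K(2-\alpha_J^2-\alpha_{-J}^2)-Jy(\alpha_J-\alpha_{-J})S\big].$$

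As long as $z\ge0$, every $S$ remains strictly positive. Since $z=E[S]/2$, the field can never reach zero.

Choose $M$ so that the probability $P_M$ of $|J|\le M$ satisfies $KP_M>2\gamma$. Put

$$Z=\tfrac12E[S\,\mathbf 1_{|J|\le M}]\in(0,z],\qquad A=\sup_{|J|\le M}|\alpha_J|.$$

Then

$$\dot Z\ge-\gamma Z+z\big[\tfrac12KP_M(1-A^2)-M\|y\|_\infty A^2\big].$$

If $\limsup z<r_*$, Eq. (23) gives $\limsup A\le(K+M\|y\|_\infty)r_*/2\gamma$. For small $r_*$, the bracket then eventually exceeds $\gamma$ by a fixed amount. Hence $Z$ grows exponentially, contradicting $Z\le1$. ∎

The threshold is thus exactly $K=2\gamma$, whatever the width of the distribution of $J$ and whatever the forcing.

## IV. Reduced dynamics

We return to the setting of Sec. III B, with forcings $x(\Omega t)$ and $y(\Omega t)$ of fixed periodic shape. Both limits of $R$ follow from Eq. (14) by a suitable choice of $f$.

For fast forcing take $f=1$. We have $Y=\langle x\rangle\tau+O(1/\Omega)$ uniformly, and $\hat h$ is uniformly continuous. By the Riemann–Lebesgue lemma, $\kappa$ may be replaced by its mean, uniformly in $t$. As $\Omega\to\infty$, therefore,

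$$R\to R_{\rm fast}=\frac{\langle\kappa\rangle}2\int_0^\infty\hat g(\tau)\,\hat h(\langle x\rangle\tau)\,d\tau.\tag{24}$$

In the Lorentzian case this is the upper bound in Eq. (19). Fast forcing of zero mean thus has no effect on the limiting linear threshold, although Eq. (20), used beyond its range, would predict a shift.

For slow forcing, assume that $\hat g$ decays faster than every exponential, as it does for a Gaussian. At each phase $\varphi$ of the forcing and for each $\mu>0$, define $\lambda_\mu(\varphi)$ as the unique real solution of

$$\frac{\kappa(\varphi)}2\int_0^\infty\hat g(\tau)\,\hat h\big(x(\varphi)\tau\big)\,e^{-\lambda_\mu(\varphi)\tau}d\tau=\mu.\tag{25}$$

It is continuous in $(\varphi,\mu)$ and decreases strictly from $+\infty$ to $-\infty$ as $\mu$ increases. There is therefore a unique $\mu=R_{\rm slow}$ with $\langle\lambda_\mu\rangle=0$. For this $\mu$,

$$f(t)=\exp\int_0^t\lambda_\mu(\Omega s)\,ds$$

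is periodic. As $\Omega\to0$, dominated convergence and Eq. (25) give $Lf/f\to\mu$ uniformly in $t$. Hence $R\to R_{\rm slow}$.

The adiabatic threshold is thus $\langle\lambda_1\rangle=0$, where $\lambda_1$ is the growth or Landau damping rate of the system with frozen parameters.

For model B with Lorentzian $g$ and positive couplings, the calculation preceding Eq. (19) gives $R=\langle\kappa\rangle/2\gamma$ at every $\Omega$. Gaussian frequencies behave differently. For them, Eq. (25) reads

$$\frac{\kappa}{2\mu}=\sigma H(\lambda_\mu/\sigma),\qquad H(u)=\Big(\int_0^\infty e^{-\tau^2/2-u\tau}d\tau\Big)^{-1}.$$

The function $H$ is the inverse Mills ratio, which is strictly increasing and strictly convex [17]. So $\lambda_\mu$ is strictly concave in $\kappa$. By Jensen's inequality, every nonconstant $\kappa$ satisfies

$$R_{\rm slow}<R_{\rm fast}=\sqrt{\frac\pi8}\;\frac{\langle\kappa\rangle}{\sigma}.\tag{26}$$

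Moreover, $\lambda_1\to-\infty$ as $\kappa\to0$. For any prescribed mean coupling, however large, we can make $\kappa$ so small on half of the cycle, while keeping it below $3\langle\kappa\rangle$ elsewhere, that $\langle\lambda_1\rangle<0$. By Theorem 2, sufficiently slow forcing of this shape destroys synchrony for every initial PDF. For Lorentzian frequencies with $\langle\kappa\rangle>2\gamma$, no positive modulation can do so.

## V. Discussion

The global onset of synchrony in the TD KM can be located without a finite-dimensional closure. Under the sign condition, the nonlinear memory kernel never exceeds the linear one in modulus. For periodic forcing, the linear threshold $R=1$ is then also the global one. With constant parameters, $R=\frac K2\int_0^\infty\hat g$, and the subcritical range agrees with that of Ref. [9]. The pointwise bound (11) is what allows modulation of arbitrary depth and speed, including couplings that are far above their static critical value for part of each cycle.

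Two effects are invisible in the closed equations of Ref. [1]. Slow modulation can desynchronize a Gaussian population at any mean coupling. Reversals of heterogeneous frequencies can keep a Lorentzian population recurrently synchronized arbitrarily far below its linear threshold.

Some questions remain open. Above threshold we prove that coherence persists, but we do not identify the attractor. Theorem 2 assumes periodic forcing, although Theorems 1 and 4 do not. Theorem 4 requires Lorentzian frequencies and strengths symmetric about zero. Finally, the global threshold in the echo regime of Theorem 3 is not known.
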